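\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F_1}
\newcommand{\n}{\mathrm n}
\newcommand{\aaa}{\mathrm a}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The algebraic relations satisfied by the Ramanujan period function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choie and Kumar proved that a function $\F$ from Ramanujan's Lost Notebook satisfies two period relations and is a Hecke eigenfunction. We prove that these equations are complete. The period relations, the Hecke relations of prime index, and their derivatives generate the ideal of all polynomial relations among the functions $\F^{(j)}(\phi)$. The arguments $\phi$ may be arbitrary algebraic functions, or arbitrary meromorphic functions in the plane. We deduce this from a theorem of Ax--Lindemann type for the period functions $\psi_s^+$ of Lewis and Zagier. That theorem treats the different values of $s$ simultaneously and also covers the Herglotz function and its higher analogues. The proof uses Ratner's theorem to separate variables along the natural boundary.
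\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

Write $\C'=\C\setminus(-\infty,0]$, let $\psi$ be the digamma function, and let $\gamma_0$ be Euler's constant. The subject of this paper is the \emph{Ramanujan period function}
$$
\F(x)=\sum_{n\ge1}\Big(\psi(nx)+\frac1{2nx}-\log(nx)\Big)-\frac12\Big(\gamma_0-\log\frac{2\pi}{x}\Big),\qquad x\in\C'.
$$
A formula from the Lost Notebook, proved by Berndt and Dixit \cite{BD}, amounts to the first of the two period relations
\begin{align}
\F(x)&=\frac1x\,\F\Big(\frac1x\Big),\label{two}\\
\F(x)&=\F(x+1)+\frac1{x+1}\,\F\Big(\frac{x}{x+1}\Big).\label{three}
\end{align}
The second goes back to Lewis and Zagier \cite{LZ} and to Bettin and Conrey \cite{BC}. Choie and Kumar \cite[Theorems 2.1 and 3.1]{CK} gave a new proof of it and showed that $\F$ is an eigenfunction of the Hecke operators on periods. For a prime $p$ their result reads
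\begin{equation}\label{hecke}
\sum_{\substack{0\le c<a,\ 0\le b<d\\ ad-bc=p}}\frac1{cx+d}\,\F\Big(\frac{ax+b}{cx+d}\Big)=2\,\F(x).
\end{equation}
By analytic continuation this holds throughout $\C'$. Their proof builds on the work of Radchenko and Zagier \cite{RZ} on the Herglotz function. Banerjee and Mandal \cite{BM1,BM2} have since found equations of the same kind for higher order versions of both functions.

All these equations are linear, and their arguments are M\"obius transformations with rational coefficients. One may ask whether $\F$ has any others. There might be a nonlinear equation, a differential equation, or an equation linking $\F(x)$ to $\F(x^2)$, $\F(\sqrt2\,x)$ or $\F(e^x)$. Our main result, stated in Section \ref{s:main}, is that every such equation is a formal consequence of \eqref{two}, \eqref{three} and \eqref{hecke}.

In Section \ref{s:LZ} we pass to the family $\psi_s^+$ of Lewis and Zagier and give a necessary and sufficient condition for algebraic independence. Theorems of this shape were proved by Pila \cite{Pi} for the modular function and by Di Vizio and Pellarin \cite{DP} for the gamma function. Independence results for the series $\sum\sigma_{k-1}(n)q^n$, which are closely tied to $\psi^+_{k/2}$, were obtained by Pupyrev \cite{Pu} with the single argument $q$. Section \ref{s:app} contains applications, and all proofs are collected in Section \ref{s:proofs}.

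\section{Completeness of the period and Hecke relations}\label{s:main}

Throughout, $Y$ is a connected Riemann surface which is \emph{parabolic}, in the sense that every subharmonic function on $Y$ that is bounded above is constant. Compact surfaces and the plane are examples. Thus any finite set of algebraic functions lives on such a surface, and so does any set of meromorphic functions on $\C$.

Fix $t_0\in Y$. Let $\mathcal K$ be the field of germs at $t_0$ that continue meromorphically along every path in $Y\setminus\Sigma$, where $\Sigma\not\ni t_0$ is a closed discrete set that may depend on the germ. It contains the meromorphic functions on $Y$. It also contains the logarithms and complex powers of those that are finite and nonzero at $t_0$.

Let $\mathcal A$ be the set of nonconstant meromorphic functions $\phi$ on $Y$ with $\phi(t_0)\in\C\setminus\R$. We call two functions $\phi$ and $\chi$ \emph{equivalent} if $\chi=\gamma\phi$ for some $\gamma\in\mathrm{PGL}_2(\Q)$.

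\begin{theorem}[Completeness]\label{t:main}
Consider the homomorphism of $\mathcal K$-algebras
$$
\mathcal K[X_{\phi,j}:\phi\in\mathcal A,\ j\ge0]\longrightarrow\{\text{meromorphic germs at }t_0\},\qquad X_{\phi,j}\mapsto\F^{(j)}(\phi).
$$
Its kernel is generated by the linear forms obtained by differentiating \eqref{two}, \eqref{three} or \eqref{hecke} any number of times and then substituting $x=\phi$, with $\phi\in\mathcal A$.
\end{theorem}

\begin{remark}
The condition $\phi(t_0)\notin\R$ loses nothing, because a relation involves finitely many arguments and $t_0$ can be moved slightly. Some condition on $Y$ is needed, since for $Y=\C'$ the function $\F$ itself lies in $\mathcal K$.
\end{remark}

\section{The period functions of Lewis--Zagier}\label{s:LZ}

For $\operatorname{Re}s>1$ and $x\in\C'$ put
$$
\psi_s^+(x)=\sideset{}{^*}\sum_{m,n\ge0}(mx+n)^{-2s}.
$$
Here and below, a star on a sum over a cone means that the origin is left out and the points on the two boundary rays have weight $\frac12$. The function $\psi_s^+$ continues meromorphically in $s$. Its only pole is at $s=1$, with residue $1/(2x)$, and $\psi_{1/2}^+=-\F$ \cite[Proposition 6.1]{CK}. We let $\psi_1^+$ denote the constant term at the pole. For $s\ne1$ one has \cite{LZ}, \cite[Theorem 6.2]{CK}
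\begin{equation}\label{rels}
\begin{gathered}
\psi_s^+(x)=x^{-2s}\psi_s^+\Big(\frac1x\Big),\qquad
\psi_s^+(x)=\psi_s^+(x+1)+(x+1)^{-2s}\psi_s^+\Big(\frac x{x+1}\Big),\\
\sum_{\substack{0\le c<a,\ 0\le b<d\\ ad-bc=p}}(cx+d)^{-2s}\psi_s^+\Big(\frac{ax+b}{cx+d}\Big)=(1+p^{1-2s})\psi_s^+(x).
\end{gathered}
\end{equation}

Call $s\in\C$ \emph{admissible} if $2s\notin\{0,-1,-2,\dots\}$. At the excluded values the Euler--Maclaurin expansion terminates and $\psi_s^+$ is a Laurent polynomial. For admissible $s$ we introduce three spaces of functions on the upper half-plane $\HH$.
\begin{itemize}
\item $\mathcal L_1=\C[z,\ (z-r)^{-1},\ \log(z-r):r\in\Q]$, and $\mathcal L_s=0$ for $s\neq1$. This space absorbs the elementary terms created by the pole.
\item $\mathcal V_s$ is spanned by $\mathcal L_s$ and the functions $(cz+d)^{-2s}\psi_s^+(\gamma z)$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2(\Q)$. The choice of branch does not affect the span.
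\item $\mathcal E_s$ is spanned by the functions $\mathbf E_s(az+b)$, with $a\in\Q_{>0}$ and $b\in\Q$, where
$$
\mathbf E_s(z)=\frac{1+e^{-2\pi is}}2\,\zeta(2s)+\frac{(-2\pi i)^{2s}}{\Gamma(2s)}\sum_{n\ge1}\sigma_{2s-1}(n)e^{2\pi inz}.
$$
\end{itemize}
The Eisenstein series $\mathbf E_s$ is entire in $s$, and we shall see that $\mathcal E_s\subset\mathcal V_s$.

\begin{theorem}[Algebraic independence]\label{t:AL}
Let $\phi_1,\dots,\phi_n\in\mathcal A$ be pairwise inequivalent, with $\phi_k(t_0)\in\HH$. For each $k$ and each admissible $s$, let $\mathcal B_{k,s}$ be a family in $\mathcal V_s$. The germs
$$
f^{(j)}(\phi_k)\qquad(1\le k\le n,\ s\text{ admissible},\ f\in\mathcal B_{k,s},\ j\ge0)
$$
are algebraically independent over $\mathcal K$ if and only if, for every $k$,
\begin{enumerate}
\item $\mathcal B_{k,s}$ is linearly independent over $\C$ when $s\notin\Z$;
\item $\mathcal B_{k,s}$ is linearly independent modulo $\mathcal E_s+\mathcal L_s$ when $s\in\Z$.
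\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:complete}
Let $s$ range over the admissible numbers that are not integers. The ideal of relations over $\mathcal K$ among all the germs $(\psi_s^+)^{(j)}(\phi)$, with $\phi\in\mathcal A$ and $j\geq0$, is generated by the equations \eqref{rels} and their derivatives, evaluated at the elements of $\mathcal A$. The same holds for any subset of these values of $s$.
\end{theorem}

Theorem \ref{t:main} is the case $s=\frac12$. The positive integers must be left out of Theorem \ref{t:complete}, because $\mathbf E_s$ is then quasimodular and satisfies an algebraic differential equation.

\begin{remark}
One expects the stronger Ax--Schanuel inequality
$$
\operatorname{trdeg}_{\C}\C\big(\phi_k,\F^{(j)}(\phi_k):k\le n,\ j\le M\big)\ge n(M+1)+1
$$
for arbitrary inequivalent nonconstant \emph{germs} $\phi_k$ with values in $\C'$. We do not prove this. Our argument needs the $\phi_k$ to continue analytically across the curves on which they become real.
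\end{remark}

\section{Applications}\label{s:app}

\subsection{Equations with two arguments}
Ramanujan's formula \eqref{two} is the only equation that connects two arguments.

\begin{corollary}\label{c:two}
Let $\phi,\chi\in\mathcal A$ with $\chi\ne\phi$ and $\chi\ne1/\phi$. Then the germs $\F^{(j)}(\phi)$ and $\F^{(j)}(\chi)$, $j\ge0$, are algebraically independent over $\mathcal K$.
\end{corollary}

\subsection{Herglotz functions}
Following \cite{CK}, let $\mathscr F_1$ be the series in the definition of $\F$, and put
$$
\mathscr F_2(x)=\sum_{n\ge1}\frac{\psi(nx)-\log(nx)}n,\qquad \mathscr F_m(x)=\sum_{n\ge1}\frac{\psi(nx)}{n^{m-1}}\quad(m\ge3).
$$
These functions occur in the Kronecker limit formulas of \cite{Za}, \cite{VZ} and \cite{CK}.

\begin{corollary}\label{c:her}
For $\phi_1,\dots,\phi_n$ as in Theorem \ref{t:AL}, the germs $\mathscr F_m^{(j)}(\phi_k)$, with $m\ge1$, $j\ge0$ and $1\le k\le n$, are algebraically independent over $\mathcal K$.
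\end{corollary}

\subsection{Several variables}
There is also no analogue of the two-variable equation of the dilogarithm.

\begin{corollary}\label{c:sev}
Let $\phi_1,\dots,\phi_n$ be pairwise inequivalent nonconstant meromorphic functions on $\C^d$ which map some ball into $\HH$. On that ball, Theorem \ref{t:AL} holds with $\mathcal K$ replaced by the field of meromorphic functions on $\C^d$.
\end{corollary}

\section{Proofs}\label{s:proofs}

Near a real point, a function in $\mathcal V_s$ is the sum of an element of $\mathcal E_s$ and a holomorphic function. Proposition \ref{p:sep} shows that in any relation the first summand can be varied while the second is held fixed. This forces a minimal relation to be invariant under translations, and so to involve fewer functions. In what follows $s$ is admissible.

\subsection{Sums over cones}
Let $I\subset[-\infty,\infty]$ be a closed interval with distinct endpoints in $\Q\cup\{\pm\infty\}$. Let $C_I\subset\R^2$ be the closure of $\{(m,n):m>0,\ -n/m\in I\}$. For a lattice $L\subset\Q^2$, $z\in\HH$ and $\operatorname{Re}s>1$, put
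$$
\Psi(L,I)(z)=\sideset{}{^*}\sum_{(m,n)\in L\cap C_I}(mz+n)^{-2s},\qquad 0\le\arg(mz+n)\le\pi .
$$
A cone is \emph{$L$-unimodular} if it is spanned by a basis of $L$. If $C_I$ is spanned by the basis $(a,b),(c,d)$, in either order, then
\begin{equation}\label{uni}
\Psi(L,I)(z)=(cz+d)^{-2s}\psi_s^+\Big(\frac{az+b}{cz+d}\Big).
\end{equation}

A \emph{mediant step} divides the cone spanned by a basis $v,v'$ along the vector $v+v'$. We use three classical facts \cite[\S\S2.5--2.6]{Fu}, which also underlie \cite{Ma} and \cite{Za}. Every $C_I$ has an $L$-unimodular subdivision. Mediant steps turn any rational ray of a unimodular cone into an edge. Any two unimodular subdivisions have a common refinement that is reached from each of them by mediant steps.

In particular, $\Psi(L,I)$ continues meromorphically in $s$. It is additive in $I$ and satisfies
\begin{equation}\label{lat}
\Psi(cL,I)=c^{-2s}\Psi(L,I),\qquad\sum_{[L:L']=p}\Psi(L',I)=(1+p^{1-2s})\Psi(L,I)
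\end{equation}
for $c\in\Q_{>0}$ and $p$ prime. Indeed, a vector of $L\setminus pL$ lies in exactly one sublattice of index $p$, while a vector of $pL$ lies in all $p+1$. At $s=1$ we take constant terms, and then \eqref{uni} and \eqref{lat} hold modulo $\mathcal L_1$.

Let $\Pi_s$ be the vector space generated by symbols $[L]$, subject to
$$
[cL]=c^{-2s}[L],\qquad\sum_{[L:L']=p}[L']=(1+p^{1-2s})[L].
$$
Every lattice is a positive rational multiple of some $L_{a,\beta}=\Z(a,a\beta)+\Z(0,1)$, with $a\in\Q_{>0}$ and $\beta\in\Q/a^{-1}\Z$. The Lipschitz summation formula gives
$$
\Psi(L_{a,\beta},[-\infty,\infty])(z)=\mathbf E_s(a(z+\beta)),
$$
which has no pole at $s=1$. Hence $[L]\mapsto\Psi(L,[-\infty,\infty])$ defines a surjection $\Pi_s\to\mathcal E_s$ for every admissible $s$.

\subsection{Eisenstein series}
Part (1) of the next lemma is a concrete form of the Kirillov model of an unramified principal series.

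\begin{lemma}\label{l:four}
\begin{enumerate}
\item An element of $\Pi_s$ whose image in $\mathcal E_s$ is a constant function is zero. In particular $\Pi_s\cong\mathcal E_s$.
\item If a finite sum $\sum_{s,j}E_{s,j}^{(j)}$ with $E_{s,j}\in\mathcal E_s$ is constant, then every $E_{s,j}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero sum $\sum c_\alpha\ell^{\alpha}$ with finitely many complex exponents is an entire function of exponential type in $\log\ell$. By Jensen's formula it has $O(\log T)$ zeros in $[1,T]$. So, by Dirichlet's theorem, every invertible residue class contains infinitely many primes at which finitely many given sums of this kind are all nonzero.

(1) Write $\sigma=\sigma_{2s-1}$. For a periodic function $F(\lambda)=\sum_\beta c_\beta e^{2\pi i\beta\lambda}$ on $a\Z$, put $[a,F]=\sum_\beta c_\beta[L_{a,\beta}]$, and extend $F$ by zero outside $a\Z$. For $\lambda>0$, the coefficient of $e^{2\pi i\lambda z}$ in the image of $[a,F]$ is $F(\lambda)\sigma(\lambda/a)$ times the nonzero constant $(-2\pi i)^{2s}/\Gamma(2s)$. The sublattices of index $p$ in $L_{a,\beta}$ are $L_{pa,\beta}$ and $pL_{a/p,\beta+j/a}$, $0\le j<p$. Therefore
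\begin{equation}\label{rec}
[pa,F|_{pa\Z}]+p^{1-2s}[a/p,F]=(1+p^{1-2s})[a,F].
\end{equation}

Let $\varphi=\sum_a[a,F_a]$ have constant image. Choose a finite set $P$ of primes such that each $a$, and a period of each $F_a$, is a product of integral powers of these primes. Put $\Q_P=\prod_{p\in P}\Q_p$ and $\Z_P=\prod_{p\in P}\Z_p$. Then $F_a$ extends to a locally constant function on $\Q_P$ supported in $a\Z_P$. For compact open $U\subset\Q_P$, the element $\varphi_U=\sum_a[a,\one_UF_a]$ again has constant image. By compactness it suffices to find, for each $x\in\Q_P$, a neighbourhood $U_0$ such that $\varphi_U=0$ for all $U\subset U_0$.

For $U$ near $x$ we have $\varphi_U=\sum_aF_a(x)[a,\one_U]$. Use \eqref{rec} as a recursion in the valuation $v_p(a)$. If $x_p\neq0$, its first term vanishes when $v_p(a)=v_p(x_p)$, so every symbol reduces to one with this valuation. If $x_p=0$, every symbol reduces to symbols with $v_p(a)\in\{0,1\}$. Let $q$ be the product of the $p$ with $x_p=0$, and let $a_0=\prod_{x_p\ne0}p^{v_p(x_p)}$. For a small compact open neighbourhood $U_0$ we obtain constants $c_d$ with
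$$
\varphi_U=\sum_{d\mid q}c_d\,[a_0d,\one_U]\qquad(U\subset U_0).
$$

For any sufficiently large exponents $k_p$, there is a prime $\ell\notin P$ with $\sigma(\ell)\ne0$ and $\lambda=a_0\ell\prod_{p\mid q}p^{k_p}\in U_0$. The coefficient of the image of $\varphi_{U_0}$ at $\lambda$ vanishes, so
$$
\sum_{d\mid q}c_d\prod_{p\mid q}\sigma(p^{k_p-v_p(d)})=0.
$$
The sequences $\sigma(p^k)$ and $\sigma(p^{k-1})$ are linearly independent on every tail, since $\sigma(p^k)^2-\sigma(p^{k+1})\sigma(p^{k-1})=p^{k(2s-1)}$. Thus all $c_d$ vanish.

(2) Fix $\lambda>0$, and let $c_{s,j}(\lambda)$ be the coefficient of $e^{2\pi i\lambda z}$ in $E_{s,j}$. There is an $N$ such that, for any finite set $S$ of primes $\ell\equiv1\pmod N$,
$$
c_{s,j}\Big(\lambda\prod_{\ell\in S}\ell\Big)=c_{s,j}(\lambda)\prod_{\ell\in S}(1+\ell^{2s-1}).
$$
Put $\rho_{s,j}(\ell)=\ell^j+\ell^{j+2s-1}$. Applying the hypothesis to all subsets of $S$ gives, for arbitrary constants $b_\ell$,
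\begin{equation}\label{sieve}
\sum_{s,j}(2\pi i\lambda)^jc_{s,j}(\lambda)\prod_{\ell\in S}\big(\rho_{s,j}(\ell)-b_\ell\big)=0 .
\end{equation}
The functions $\rho_{s,j}$ are distinct. Indeed, a coincidence between different pairs would give $2s-1=1-2s'=j'-j\neq0$, and then $s$ or $s'$ would not be admissible. So we can choose arbitrarily many primes $\ell\equiv1\pmod N$ at each of which the $\rho_{s,j}$ in \eqref{sieve} take distinct values. A suitable choice of the $b_\ell$ then isolates any one term. Hence all $c_{s,j}(\lambda)$ vanish, and (1) applies.
\end{proof}

From now on we identify $\Pi_s$ with $\mathcal E_s$. Let $G=\mathrm{PSL}_2(\R)$, and write
$$
\n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\aaa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
$$
In general $\mathbf E_s$ is not modular, but its high derivatives come from automorphic functions on $G$.

\begin{lemma}\label{l:aut}
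There is $j_0(s)\ge1$ with the following property. For $E\in\mathcal E_s$ and $j\ge j_0(s)$, there are a subgroup $\Lambda$ of finite index in $\mathrm{PSL}_2(\Z)$ and a continuous function $\Phi$ on $\Lambda\backslash G$ such that
$$
\Phi(\n(x)\aaa(y))=y^{s+j}E^{(j)}(x+iy).
$$
\end{lemma}

\begin{proof}
If $\Phi$ works for $\mathbf E_s$, then $g\mapsto a^{-s}\Phi(\n(b)\aaa(a)g)$ works for $\mathbf E_s(az+b)$. So let $E=\mathbf E_s$. Define
$$
h(u_1,u_2)=(-1)^j(2s)_j\,u_1^j(iu_1+u_2)^{-2s-j}\quad(u_1>0),\qquad h(u_1,u_2)=0\quad(u_1\le0),
$$
where $(2s)_j$ is the rising factorial. This function is homogeneous of degree $-2s$ and of class $C^{j-1}$ away from the origin. For $\operatorname{Re}s>1$, termwise differentiation shows that $\Phi(g)=\sum_{v\in\Z^2\setminus0}h(vg)$ has the required properties.

Write $h=h_0+h_1$ by means of a smooth cutoff, where $h_0$ has bounded support and $h_1$ vanishes near the origin. Let $k\ge2$ and $j>2k$. Poisson summation gives
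$$
\Phi(g)=\sum_{v\ne0}h_0(vg)+\widehat{h_1}(0)+\sum_{v\ne0}\frac{\widehat{\Delta^kh_1}(v\,{}^tg^{-1})}{(-4\pi^2|v\,{}^tg^{-1}|^2)^k}.
$$
For $\operatorname{Re}s>1-k$ the function $\Delta^kh_1$ is integrable. In this range both sums are holomorphic in $s$, continuous in $g$, and left invariant under $\mathrm{SL}_2(\Z)$. The middle term does not depend on $g$. It also continues to this range, because $\Phi(1)=\mathbf E_s^{(j)}(i)$ is entire in $s$. The identity of the lemma persists under the continuation, and it remains to take $k$ large.
\end{proof}

\subsection{Separation of variables}
The next lemma is of a type introduced by Shah \cite{Sh}; see \cite{Ya,Shin} for products of groups. We prove the precise form that we need, following Shah's method and the linearization technique of Dani and Margulis \cite{DM}. We quote three results. In them $\Lambda$ has finite index in $\mathrm{PSL}_2(\Z)$.
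\begin{itemize}
\item[(a)] For $x$ in any fixed interval, the arcs $\Lambda\n(x)\aaa(y)$ equidistribute in $\Lambda\backslash G$ as $y\to0$. This follows from mixing \cite[\S2]{KM1}.
\item[(b)] An ergodic invariant probability measure for a unipotent flow on $(\Lambda\backslash G)^n$ is the invariant measure on a closed orbit of a closed connected subgroup containing the flow (Ratner \cite{Ra}).
\item[(c)] Let $W$ be a finite-dimensional space of real analytic functions on an open interval. Each point has a neighbourhood $J$, and constants $c,\theta>0$, such that
$$
\big|\{t\in J':|f(t)|<\eta\,{\textstyle\sup_{J'}}|f|\}\big|\le c\,\eta^\theta|J'|
$$
for all $f\in W$, $\eta>0$ and intervals $J'\subset J$ \cite[Proposition 3.4]{KM2}.
\end{itemize}

\begin{lemma}\label{l:eq}
Let $\phi_1,\dots,\phi_n$ be pairwise inequivalent real analytic functions near a compact interval $J$, with $\phi_k'>0$. Put $g_k(t,y)=\n(\phi_k(t))\aaa(y\phi_k'(t))$. Let $\mu_y$ be the image of normalized Lebesgue measure on $J$ under $t\mapsto(\Lambda g_k(t,y))_k$. Then $\mu_y$ tends to the Haar probability measure on $(\Lambda\backslash G)^n$ as $y\to0$.
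\end{lemma}

\begin{proof}
By subdividing, we may assume that $J$ is short enough for the use of (c) below. Let $\mu$ be a weak limit of the $\mu_y$. Applying (a) on small intervals, where $\phi_k'$ is nearly constant, we see that $\mu$ is a probability measure with Haar marginals. Since
$$
g_k(t+uy,y)=g_k(t,y)\,\n(u)\,(1+O(y)),
$$
it is invariant under the diagonal action of $\n(u)$. The horocycle flow is ergodic, so almost every ergodic component of $\mu$ has Haar marginals.

Consider such a component which is not Haar measure. The Lie algebra of the group given by (b) is a proper subalgebra of $\mathfrak{sl}_2(\R)^n$ that maps onto each factor. Since $\mathfrak{sl}_2(\R)$ is simple, Goursat's lemma shows that its image in some pair of factors $k\neq l$ is the graph of an automorphism. This automorphism fixes the generator of the flow, so it is conjugation by some $\n(u)$. The projected orbit is then of the form $\{(\Lambda g,\Lambda\alpha g\n(u)):g\in G\}$. It carries a finite invariant measure, so $\alpha$ commensurates $\Lambda$. That is, $\alpha\in\mathrm{PGL}_2^+(\Q)$.

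There are countably many such $\alpha$, and the set of $g$ with $g\infty\in\mathbb P^1(\Q)$ has Haar measure zero. It is therefore enough to show that the projection of $\mu$ to the factors $k,l$ gives no mass to
$$
Q=\{(\Lambda g,\Lambda\alpha g\n(u)):g\in\Omega,\ |u|\le R\}.
$$
Here $R>0$, and $\Omega\subset G$ is a compact set on which $g\infty\notin\mathbb P^1(\Q)$.

Fix $0<\eta<1$ and put $R'=2R/\eta$. For $0<\delta<\frac12$ and $0<\tau\le1$, let $\mathcal U_\tau\subset G$ consist of the classes of the matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with
$$
|A-1|,\ |C|,\ |D-1|<\tau\delta,\qquad|B|<\tau R'.
$$
We can choose $\delta$ and an open set $\Omega'\supset\Omega$ so that the following holds.
\begin{itemize}
\item[($*$)] For $g\in\Lambda\Omega'$ and $g'\in G$, at most one $\gamma\in\Lambda\alpha\Lambda$ satisfies $g^{-1}\gamma^{-1}g'\in\mathcal U_1$.
\end{itemize}
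Otherwise there would be $g_m\to g\in\Omega$ and $\gamma_m\ne\gamma_m'$ in $\Lambda\alpha\Lambda$ with $g_m^{-1}\gamma_m^{-1}\gamma_m'g_m\to\n(v)$ for some $v$. The elements $\gamma_m^{-1}\gamma_m'$ lie in finitely many cosets of $\Lambda$, so they are eventually equal to $g\n(v)g^{-1}$. This is then a rational parabolic element fixing $g\infty$, contrary to the choice of $\Omega$.

For $\gamma\in\Lambda\alpha\Lambda$ put $h_\gamma(t)=g_k(t,y)^{-1}\gamma^{-1}g_l(t,y)$. Its entries and the constants lie in a finite-dimensional space of analytic functions that is independent of $\gamma$ and $y$. For small $y$, no $\gamma$ satisfies $h_\gamma(J)\subset\mathcal U_1$. Indeed, evaluating the M\"obius map $h_\gamma(t)$ at $0$ would give $\gamma^{-1}\phi_l=\phi_k+O(y)$ on $J$. Along a sequence $y\to0$ these $\gamma$ would converge, and so be eventually constant. Then $\phi_k$ and $\phi_l$ would be equivalent.

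The set $O=\{(\Lambda g,\Lambda\alpha gh):g\in\Omega',\ h\in\mathcal U_\eta\}$ is an open neighbourhood of $Q$. Let $T$ be a compact set of $t\in J$ for which $(\Lambda g_k(t,y),\Lambda g_l(t,y))\in O$. Each $t\in T$ has $h_\gamma(t)\in\mathcal U_\eta$ for some $\gamma$. We can therefore cover $T$ by finitely many intervals $J'$, each a component of a set $\{t\in J:h_\gamma(t)\in\mathcal U_1\}$, so that no point lies in three of them.

By ($*$), the element $\gamma$ belonging to $J'$ satisfies $h_\gamma(t)\in\mathcal U_\eta$ on all of $T\cap J'$. Since $J'\ne J$, one of the four inequalities defining $\mathcal U_1$ becomes an equality at an endpoint of $J'$. Hence (c) gives $|T\cap J'|\le c\eta^\theta|J'|$, and so $|T|\le2c\eta^\theta|J|$. It follows that $Q$ has mass at most $2c\eta^\theta$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}[Separation of variables]\label{p:sep}
Let $\phi_1,\dots,\phi_n$ be pairwise inequivalent functions, holomorphic near $t=0$ and real on the real axis, with $\phi_k'(0)>0$. Take finitely many $E_\nu\in\mathcal E_{s_\nu}$ and indices $k_\nu\le n$. Let $P(t,X)$ be a polynomial in variables $X_{\nu j}$, $j\ge j_0(s_\nu)$, whose coefficients are holomorphic near $0$. Suppose that
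$$
P\big(t,(E_\nu^{(j)}(\phi_{k_\nu}(t)))\big)=0
$$
for small $t\in\HH$. Then $P\big(t,(E_\nu^{(j)}(z_{k_\nu}))\big)=0$ for all small $t$ and all $z_1,\dots,z_n\in\HH$.
\end{proposition}

\begin{proof}
Take the functions $\Phi_{\nu j}$ of Lemma \ref{l:aut}, with a common $\Lambda$. For $g\in G^n$ put $\Phi(g)=(\Phi_{\nu j}(g_{k_\nu}))$. Let $\mathfrak i\subset\C[X]$ be the ideal of polynomials that vanish on $\Phi(G^n)$. If $Q\in\mathfrak i$, the function
$$
Q\Big(\Big(\Big(\frac{z_{k_\nu}-w_{k_\nu}}{2i}\Big)^{s_\nu+j}E_\nu^{(j)}(z_{k_\nu})\Big)\Big)
$$
is holomorphic on $\HH^n\times(-\HH)^n$ and vanishes for $w=\bar z$. So it vanishes identically. Taking $w_k=z_k-2i$, with $\operatorname{Im}z_k<2$, and continuing in $z$, we get $Q((E_\nu^{(j)}(z_{k_\nu})))=0$ on $\HH^n$.

We may therefore reduce $P$ modulo $\mathfrak i$ without changing either the hypothesis or the conclusion. Suppose that the result is not zero. Write it as $\sum_\alpha c_\alpha(t)X^\alpha$, where the monomials are linearly independent modulo $\mathfrak i$ and no $c_\alpha$ is identically zero. Choose a small real $t_*$ at which no $c_\alpha$ vanishes.

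Give $X_{\nu j}$ the weight $s_\nu+j$. Let $\omega_\alpha$ be the weight of $X^\alpha$, and put $\omega=\max\operatorname{Re}\omega_\alpha$. Choose $y_m\to0$ so that each $y_m^{\omega-\omega_\alpha}$ has a limit $\lambda_\alpha$. These limits are not all zero.

Fix $g\in G^n$. Lemma \ref{l:eq}, applied to shrinking intervals about $t_*$, provides real $t_m\to t_*$ with $\Lambda g_k(t_m,y_m)\to\Lambda g_k$ for every $k$. Since $\phi_k(t+iy)=\phi_k(t)+iy\phi_k'(t)+O(y^2)$, the continuity of $\Phi_{\nu j}$ gives
$$
y_m^{s_\nu+j}E_\nu^{(j)}\big(\phi_{k_\nu}(t_m+iy_m)\big)\longrightarrow\phi_{k_\nu}'(t_*)^{-s_\nu-j}\,\Phi_{\nu j}(g_{k_\nu}).
$$
Multiply the relation at $t_m+iy_m$ by $y_m^\omega$ and pass to the limit. We obtain
$$
\sum_\alpha c_\alpha(t_*)\lambda_\alpha b_\alpha\,\Phi(g)^\alpha=0,
$$
where the $b_\alpha\neq0$ are products of powers of the $\phi_k'(t_*)$. The coefficients here do not depend on $g$. This contradicts the independence of the monomials modulo $\mathfrak i$.
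\end{proof}

\subsection{Linear relations}
Let $\mathcal S_s$ be the space of step functions $\R\setminus\Q\to\mathcal E_s$ with finitely many jumps, all at rational points. By additivity and \eqref{lat}, the rule $\one_I[L]\mapsto\Psi(L,I)$ defines a linear map $\mathcal S_s\to\mathcal V_s/\mathcal L_s$.

\begin{lemma}\label{l:step}
This map is bijective. Let $w_f$ be the step function corresponding to $f\in\mathcal V_s$, and let $\xi$ be irrational.
\begin{enumerate}
\item $w_f(\xi)$ is the unique $E\in\mathcal E_s$ for which $f-E$ is holomorphic at $\xi$.
\item $w_f$ is constant if and only if $f\in\mathcal E_s+\mathcal L_s$.
\item If $w_f(\xi)=0$, then $f$ continues through $\xi$ to a holomorphic function $\tilde f$ on $-\HH$, and $f^*(z)=\tilde f(-z)$ belongs to $\mathcal V_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in\mathrm{GL}_2(\Q)$, and let $L$ be the lattice spanned by its rows. The three-term relation performs a mediant step on the cone spanned by these rows. After finitely many steps, each resulting cone lies in $m\ge0$ or in $m\le0$. Replacing a matrix by its negative changes $(cz+d)^{-2s}\psi_s^+(\gamma z)$ only by a constant factor. So \eqref{uni} shows that the map is onto.

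If $\xi\notin I$ in \eqref{uni}, then $a\xi+b$ and $c\xi+d$ have the same sign. The right side of \eqref{uni} therefore continues through $\xi$ to $-\HH$, and its value at $-z$ lies in $\mathcal V_s$. The same is true of the elements of $\mathcal L_s$. Thus, if $w\in\mathcal S_s$ maps to $f$, the function $f-w(\xi)$ has a continuation as in (3).

Next suppose that $E\in\mathcal E_s$ is holomorphic at $\xi$. Apply Proposition \ref{p:sep} to $\phi(t)=\xi+t$ and $P=X-E^{(j)}(\xi+t)$, with $j$ large. It shows that $E^{(j)}$ is constant, so $E=0$ by Lemma \ref{l:four}. This gives injectivity and the uniqueness in (1). Statement (2) follows, since a constant step function maps to its own value.
\end{proof}

For example, $\psi_s^+=\Psi(\Z^2,[-\infty,0])$. Its step function equals $\mathbf E_s$ on the negative axis and $0$ on the positive axis.

\begin{proposition}\label{p:lin}
Let $s\neq1$. Every $\C$-linear relation among the functions $(cz+d)^{-2s}\psi_s^+(\gamma z)$, $\gamma\in\mathrm{PGL}_2(\Q)$, is a linear combination of the relations obtained from \eqref{rels} by substituting $x=\gamma z$ and multiplying by $(cz+d)^{-2s}$.
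\end{proposition}

\begin{proof}
Let $\mathcal M$ be the space spanned by the formal expressions $(cz+d)^{-2s}X_\gamma$, modulo the relations just described. When $C_I$ is $L$-unimodular, define $\langle L,I\rangle\in\mathcal M$ by the right side of \eqref{uni}. By the two-term relation, it does not depend on the order of the basis. By the three-term relation, it is additive under mediant steps. It therefore extends uniquely to an additive function of all $I$. Clearly $\langle cL,I\rangle=c^{-2s}\langle L,I\rangle$.

We claim that the second identity of \eqref{lat} also holds in $\mathcal M$. Let $L'\subset\Z^2$ have index $p$, and form the convex hull of the nonzero points of $L'$ in the closed first quadrant. Consecutive lattice points on the bounded part of its boundary form a basis $(a,b),(c,d)$ of $L'$ with $0\le c<a$ and $0\le b<d$. Conversely, given such a basis, the linear form that equals $1$ on both vectors has positive coefficients and is integral on $L'$. So the two vectors are consecutive boundary points.

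Hence the matrices in \eqref{rels} whose rows span $L'$ give an $L'$-unimodular subdivision of the quadrant. The Hecke relation at $x=\gamma z$ is therefore exactly our claim for the $L$-unimodular cone spanned by the rows of $\gamma$. The general case follows by additivity.

Thus $\one_I[L]\mapsto\langle L,I\rangle$ defines a map $\mathcal S_s\to\mathcal M$. It is onto, by the first paragraph of the proof of Lemma \ref{l:step}. Its composite with evaluation $\mathcal M\to\mathcal V_s$ is injective by that lemma. So evaluation is injective.
\end{proof}

\subsection{Algebraic independence}
Let $D=d/d\phi_1$, which preserves $\mathcal K$. We use the following standard fact.
\begin{itemize}
\item[(D)] For finitely many pairs $(f,\phi)$, the germs $f^{(j)}(\phi)$, $j\ge0$, are algebraically independent over $\mathcal K$ as soon as those of all sufficiently large orders are.
\end{itemize}
Indeed, let $N$ be the number of pairs. Applying powers of $D$ to a relation of least degree shows that the germs of order at most $M$ have transcendence degree at most $(N-1)M+O(1)$. The hypothesis makes it at least $NM-O(1)$.

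The use of translations in Step 3 below is modelled on the Kolchin--Ostrowski theorem \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{t:AL}]
The conditions are necessary because, for integral $s$, the elements of $\mathcal E_s+\mathcal L_s$ satisfy algebraic differential equations. For the converse, take finitely many members $f_1,\dots,f_N$ of the families, with $f_\nu\in\mathcal B_{k_\nu,s_\nu}$. We call $(k_\nu,s_\nu)$ the \emph{type} of $f_\nu$. A tuple is \emph{free} if its members of each type $(k,s)$ are linearly independent modulo $\mathcal E_s+\mathcal L_s$.

\smallskip
\emph{Step 1: reduction to free tuples.}
Choose $r\in\Q$ at which none of the $w_{f_\nu}$ jumps. Replace each $\phi_k$ by $-1/(\phi_k-r)$, and each $f\in\mathcal V_s$ by $z^{-2s}f(r-1/z)\in\mathcal V_s$. This multiplies the germs $f_\nu(\phi_{k_\nu})$ by nonzero elements of $\mathcal K$, so it does not affect the conclusion. We show that the new tuple is free.

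Split the defining sum for $\Psi(L,[-\infty,\infty])$ according to the sign of $n$. With $L'=\{(n,-m-nr):(m,n)\in L\}$ we find, modulo $\mathcal L_s$,
$$
(z-r)^{-2s}\,\Psi(L,[-\infty,\infty])\Big(\frac{-1}{z-r}\Big)=\Psi(L',[r,\infty])(z)+e^{-2\pi is}\,\Psi(L',[-\infty,r])(z).
$$
Let $f$ be a linear combination of the old functions of one type, and suppose that its transform lies in $\mathcal E_s+\mathcal L_s$. By this formula, $w_f$ equals some $E$ to the right of $r$ and $e^{-2\pi is}E$ to the left. As $w_f$ has no jump at $r$, it is constant, and it is zero if $s\notin\Z$. The hypotheses now show that the combination is trivial.

\smallskip
\emph{Step 2: an extremal relation.}
Suppose that a free tuple satisfies a nontrivial relation. By (D), we may assume that the relation involves only orders $j_0\le j\le M$, where $j_0=\max_\nu j_0(s_\nu)$. We fix $j_0$, $M$ and the finite set of types.

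Put $A=\bigcup_k\phi_k^{-1}(\mathbb P^1(\R))$. This is a real analytic curve in $Y$, with a discrete set of singular points. Choose a closed discrete set $\Sigma\not\ni t_0$ which contains these points and outside which the coefficients of the relation continue. Let $\tilde Y$ be the universal cover of $Y\setminus\Sigma$, and let $K$ be its field of meromorphic functions.

A \emph{chamber} is a component of the part of $\tilde Y$ that does not lie over $A$. On a chamber there are signs $\varepsilon_k$ with $\varepsilon_k\phi_k\in\HH$. To a chamber $U$ and a free tuple $f$ we attach the prime ideal
$$
\mathfrak a(U,f)\subset K[X_{\nu j}:1\le\nu\le N,\ j_0\le j\le M]
$$
of relations among the functions $f_\nu^{(j)}(\varepsilon_{k_\nu}\phi_{k_\nu})$ on $U$. By assumption, one such ideal is nonzero. Among the pairs $(U,f)$ with nonzero ideal, consider those with $N$ least. Among these, call a pair \emph{extremal} if its ideal has the greatest height. Note that $N\geq1$.

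\smallskip
\emph{Step 3: an extremal tuple is regular on the boundary of its chamber.}
A point of $A\setminus\Sigma$, or a point of $\tilde Y$ above it, is \emph{ordinary} if no $\phi_k$ takes a value in $\mathbb P^1(\Q)$ there. All but countably many such points are ordinary.

Let $(U,f)$ be extremal, put $\mathfrak a=\mathfrak a(U,f)$, and let $t_1\in\partial U$ be ordinary. Let $S$ be the set of $k$ for which $\xi_k=\varepsilon_k\phi_k(t_1)$ is real. Since $A$ is smooth below $t_1$, there is a local coordinate $t$ centred at $t_1$ in which $U$ is given by $\operatorname{Im}t>0$. We can choose it so that the $\varepsilon_k\phi_k$, $k\in S$, are real on the real axis and have positive derivative.

Put $E_\nu=w_{f_\nu}(\xi_{k_\nu})$ if $k_\nu\in S$, and $E_\nu=0$ otherwise. \emph{We claim that every $E_\nu$ is zero.}

The tuple $h_\nu=f_\nu-E_\nu$ is free. By Lemma \ref{l:step}, the vector $H(t)=(h_\nu^{(j)}(\varepsilon_{k_\nu}\phi_{k_\nu}(t)))$ is holomorphic at $t=0$. For $P\in\mathfrak a$, apply Proposition \ref{p:sep} to $P(t,H(t)+X)$, after clearing poles. We obtain
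$$
P\big(t,H(t)+(E_\nu^{(j)}(z_{k_\nu}))\big)=0\qquad(z_k\in\HH).
$$
Each $E_\nu^{(j)}(z)$ tends to $0$ as $z\to i\infty$. Letting all the $z_k$ tend to $i\infty$, we see that $\mathfrak a\subset\mathfrak a(U,h)$. Both ideals are prime, so extremality forces $\mathfrak a=\mathfrak a(U,h)$.

Now fix $k\in S$ and $z_k=z$, and let only the other variables tend to $i\infty$. Let $v(z)$ be the vector with entries $E_\nu^{(j)}(z)$ for $k_\nu=k$, and $0$ otherwise. We find that
$$
P(X+v(z))\in\mathfrak a(U,h)=\mathfrak a\qquad(P\in\mathfrak a).
$$
By iteration, $P(X+mv(z))\in\mathfrak a$ for every positive integer $m$. This expression is a polynomial in $m$, so its coefficients lie in $\mathfrak a$. Thus $\mathfrak a$ is stable under differentiation in the direction $v(z)$, for every $z\in\HH$.

Suppose that some $E_\nu$ with $k_\nu=k$ is nonzero. After an invertible linear change among the functions of each type, we may assume that the nonzero $E_\nu$ of each type are linearly independent. By Lemma \ref{l:four}(2), the vectors $v(z)$ then span the whole coordinate space of the variables $X_{\nu j}$ with $k_\nu=k$ and $E_\nu\ne0$. So $\mathfrak a$ is stable under the partial derivatives in these variables. A nonzero element of $\mathfrak a$ of least degree cannot involve them. It is therefore a relation for a shorter free tuple, contrary to the choice of $N$. This proves the claim.

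\smallskip
\emph{Step 4: crossing the boundary.}
By Step 3 and Lemma \ref{l:step}(3), all our functions continue through $t_1$ to the adjacent chamber $U'$. There they are described by the tuple in which $f_\nu$ is replaced by $f_\nu^*$ when $k_\nu\in S$, and is unchanged otherwise.

This tuple is free. Indeed, suppose that a combination $f^*$ of the new functions of type $(k,s)$, $k\in S$, lies in $\mathcal E_s+\mathcal L_s$. It is holomorphic at $-\xi_k$, so $f^*\in\mathcal L_s$ by Lemma \ref{l:step}(1). Then $f\in\mathcal L_s$, and the combination is trivial.

The new ideal differs from $\mathfrak a$ only by the signs of some variables. Hence the new pair is again extremal.

\smallskip
\emph{Step 5: reaching a singularity.}
Take an extremal pair $(U,f)$ and put $\phi=\varepsilon_{k_1}\phi_{k_1}$. Since $f$ is free, there is a compact interval $J$ of positive length near which $w_{f_1}$ is nowhere zero. Let $V$ be the component of $\phi^{-1}(\HH)$ in $Y$ that contains the image of $U$.

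Some point of $\partial V$ is mapped into $J$ by $\phi$. Otherwise, let $u(t)$ be the angle subtended by $J$ at $\phi(t)$ for $t\in V$, and put $u=0$ outside $V$. Then $u$ is continuous on $Y$, and it is positive and harmonic on $V$. So it is a bounded nonconstant subharmonic function, which is impossible because $Y$ is parabolic.

Near such a boundary point, $\phi$ is a real constant plus a power of a local coordinate. Therefore $\partial V$ contains an arc, accessible from $V$, at whose ordinary points $w_{f_1}(\phi)\neq0$.

Join the image of $U$ to an ordinary point of this arc by a path that otherwise stays in $V\setminus\Sigma$. We may arrange that it meets $A$ only at finitely many ordinary points. Lift the path to $\tilde Y$ and apply Step 4 at each crossing. The function $f_1$ never changes, because $\phi$ is not real on $V$. At the endpoint, Step 3 gives $w_{f_1}(\phi)=0$. This contradiction proves the theorem.
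\end{proof}

\subsection{Completeness of the period and Hecke relations}

\begin{proof}[Proof of Theorems \ref{t:complete} and \ref{t:main}]
Let $\mathfrak b\subset\mathcal K[X_{s,\phi,j}]$ be the ideal generated by the stated linear forms. It is contained in the ideal of relations. Fix $\phi_1\in\mathcal A$, and extend $D=d/d\phi_1$ by the rule $DX_{s,\phi,j}=(D\phi)X_{s,\phi,j+1}$. The chain rule shows that $D\mathfrak b\subset\mathfrak b$.

Choose a representative $\phi$ with $\phi(t_0)\in\HH$ in each equivalence class of $\mathcal A$. For each $s$, choose a set $B_s\subset\mathrm{PGL}_2(\Q)$ such that the functions $(cz+d)^{-2s}\psi_s^+(\gamma z)$, $\gamma\in B_s$, form a basis of $\mathcal V_s$. The factors $(c\phi+d)^{-2s}$ are nonzero elements of $\mathcal K$. By Proposition \ref{p:lin}, every $X_{s,\chi,0}$ is congruent modulo $\mathfrak b$ to a $\mathcal K$-linear combination of the $X_{s,\gamma\phi,0}$ with $\gamma\in B_s$.

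Applying $D$, we see that the quotient by $\mathfrak b$ is generated over $\mathcal K$ by the $X_{s,\gamma\phi,j}$, where $\phi$ is a representative, $\gamma\in B_s$ and $j\ge0$. The images of these generators differ from the germs in Theorem \ref{t:AL} by an invertible triangular substitution over $\mathcal K$. They are therefore algebraically independent, and $\mathfrak b$ is the whole ideal of relations.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{c:two}]
By \eqref{two} we may assume that $\phi(t_0),\chi(t_0)\in\HH$. If $\phi$ and $\chi$ are inequivalent, Theorem \ref{t:AL} applies directly. Otherwise $\chi=\gamma\phi$ with $\det\gamma>0$, and a relation would make $(cz+d)^{-1}\F(\gamma z)$ proportional to $\F(z)$. By Lemma \ref{l:step}, the set of singular boundary points of $\F$ is exactly $[-\infty,0]$. So $\gamma$ preserves this arc, and $\gamma z=az$ with $a>0$. Comparing step functions shows that $\mathbf E_{1/2}(az)$ is proportional to $\mathbf E_{1/2}(z)$. Hence $a=1$, which was excluded.
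\end{proof}

\begin{proof}[Proof of Corollary \ref{c:her}]
Termwise differentiation and \cite[Proposition 6.1]{CK} give
$$
\mathscr F_m^{(m-1)}-(-1)^m(m-1)!\,\psi^+_{m/2}\in\mathcal L_1\qquad(m\ge1).
$$
Elements of $\mathcal L_1$ composed with $\phi_k$ lie in $\mathcal K$. The step function of $\psi_s^+$ is not constant, so $\psi_s^+\notin\mathcal E_s+\mathcal L_s$. The assertion follows from Theorem \ref{t:AL} and (D).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sev}]
Only sufficiency needs proof. Suppose that there is a nontrivial relation. By avoiding countably many proper analytic subsets, we find a point $t_0$ of the ball with three properties. The values $\phi_k(t_0)$ lie in distinct $\mathrm{PGL}_2(\Q)$-orbits, no $d\phi_k$ vanishes at $t_0$, and the nonzero coefficients of the relation are finite and nonzero there. Restriction to a generic complex line through $t_0$ now contradicts Theorem \ref{t:AL} for $Y=\C$.
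\end{proof}

\end{document}
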